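# Inference for Probabilistic Dependency Graphs Beyond Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

A probabilistic dependency graph (PDG) specifies the distributions that minimize a score weighing observations ($\beta$) against structure ($\gamma\alpha$). Existing inference algorithms rely on convexity, which holds when $\beta\ge\gamma\alpha$. We give an algorithm for PDGs of bounded treewidth and domain size with arbitrary finite weights. After a small random perturbation of the arcs that violate convexity, it finds the global optimum to accuracy $\epsilon$. With high probability, its running time is polynomial in the size of the PDG, the magnitude of its weights, the inverse noise level, and $\log(1/\epsilon)$. The proof has three parts: (1) a reparameterization that makes each cluster's share of the score nearly stationary, (2) a dynamic program over shrinking Hellinger balls, and (3) a quadratic growth bound for randomly perturbed scores.

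The perturbation cannot be avoided. We prove that every local pattern of weights either rewrites to the convex case or makes inference NP-hard. The degree of our polynomial is optimal up to a constant factor for each fixed domain size, under the randomized Exponential Time Hypothesis. Finally, we show that the limiting $0^+$-semantics is as hard as comparing sums of square roots, and we refute a conjecture about its smallest probabilities.

## 1 Introduction

Probabilistic dependency graphs (Richardson and Halpern, 2021) generalize Bayesian networks and factor graphs to collections of beliefs that may conflict. Each arc carries a conditional probability table, a confidence $\beta_a$ in that table, and a confidence $\alpha_a$ in the dependence the arc asserts. A parameter $\gamma$ trades off the two kinds of information. Inference means answering queries about the distributions that best reconcile them.

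Richardson, Halpern, and De Sa (2023), henceforth RHD, gave the first inference algorithm. When $\beta_a\ge\gamma\alpha_a$ for every arc, they write the problem as a convex program, of polynomial size if the treewidth is bounded. They leave the other parameter values open, and offer a method that finds local optima there.

The open region contains many natural models. It includes every PDG that asserts a dependence without supplying probabilities for it ($\alpha_a>0=\beta_a$, with $\gamma>0$). It includes unweighted PDGs with $\gamma>1$. As we will see, it also includes marginal MAP.

The obvious approach is to discretize the cluster marginals and run a dynamic program, at a cost polynomial in $1/\epsilon$. This is inadequate for two reasons. First, a distribution with nearly optimal score can be far from every optimal one. Second, evidence on many variables typically has exponentially small probability, so conditioning on it requires exponentially small $\epsilon$. The optimum is in general irrational and may lie on the boundary of the simplex, where entropy has unbounded derivatives. We must locate it to polynomially many *digits*.

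**Contributions.** Our main result (Theorem 5) does so in smoothed polynomial time, for all finite weights. The algorithm certifies its answer for the perturbed PDG, so an unlucky perturbation costs time but never correctness. We then show that the result has the right form. Theorem 7 is a dichotomy: among classes defined by local patterns, the convex class of RHD cannot be enlarged, except by rewriting, without becoming NP-hard. Theorem 8 matches our exponent with a lower bound. Propositions 9 and 10 concern the $0^+$-semantics. The first exposes a gap in one case of RHD's main theorem, and the second refutes their conjecture on small marginals.

## 2 Preliminaries & Related Work

**PDGs.** A PDG $\mathcal M$ has a set $\mathcal X$ of $N$ variables, each with at most $V\ge2$ values. An arc $a$ has sources $S_a$, targets $T_a$, *scope* $E_a=S_a\cup T_a$, a rational conditional probability distribution (cpd) $p_a(T_a\mid S_a)$, and rational weights $\alpha_a$ and $\beta_a\ge0$. We write $|\mathcal M|$ for the bit length of the input. For rational $\gamma\ge0$, the score $\mathit{OInc}+\gamma\,\mathit{SInc}$ of a joint distribution $\mu$ is

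$$
F_0(\mu)=-\sum_a\beta_a\,\mathbb E_\mu\log p_a+\sum_a(\gamma\alpha_a-\beta_a)\,H_\mu(T_a\mid S_a)-\gamma H(\mu).\tag{1}
$$

Here $\mathit{OInc}$ is the value at $\gamma=0$, and $\mathit{SInc}=\sum_a\alpha_aH_\mu(T_a\mid S_a)-H(\mu)$. The minimum score is the *inconsistency*. The *$0^+$-semantics* consists of the minimizers of $\mathit{SInc}$ among the minimizers of the score at $\gamma=0$. The purely structural score is the case $\beta=0$, $\gamma=1$. Call an arc *convex* if $\beta_a\ge\gamma\alpha_a$.

The score is finite exactly when $\mu$ is supported on the set $\Omega$ of assignments at which $p_a>0$ for every $a$ with $\beta_a>0$. We assume $\Omega\neq\emptyset$ and consider only such $\mu$.

**Tree Distributions.** Fix a rooted tree decomposition of width $T$ with $n\le N$ clusters, and put $D=V^{T+1}$. Let $P_C$ be the intersection of a cluster $C$ with its parent (empty at the root). Let $\Omega_S$ be the projection of $\Omega$ to $S$. Two passes over the tree compute every $\Omega_C$.

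A *kernel* $K_C$ assigns to each $s\in\Omega_{P_C}$ a distribution on the elements of $\Omega_C$ that extend $s$. A *tree distribution* is a product of one kernel per cluster. Such a product is supported on $\Omega$, and standard junction-tree algorithms answer queries about it. We write $\mu_S$ for the marginal of $\mu$ on $S$.

**Tilts.** Let $\mathcal E$ be a family of sets of variables, each contained in a cluster. A *tilt* $\xi$ gives a number $\xi_{E,e}\in[-1,1]$ for each $E\in\mathcal E$ and each value $e$ of $E$. It changes the score to

$$
F(\mu)=F_\xi(\mu)=F_0(\mu)-\sum_{E,e}\xi_{E,e}\,\mu(E{=}e).
$$

We put $F^*=\min F$, and define all semantics of the tilted PDG using $F$. The untilted case is $\xi=0$.

If $\beta_a>0$, tilting $E_a$ amounts to multiplying each entry of $p_a$ by $\exp(\xi_{E_a,e}/\beta_a)$ without renormalizing. For $\gamma>0$ the tilted model is itself a PDG. Indeed, call an arc $\emptyset\to E$ with $\alpha=1$, $\beta=\gamma$, and cpd proportional to a table $\phi\ge0$ a *factor*. It adds $-\gamma\,\mathbb E_\mu\log\phi$ and a constant to the score, so a tilt is a collection of factors. Our algorithm reads only finitely many bits of $\xi$.

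We measure the magnitude of the weights by an integer $B$ that bounds, within a factor of two, the quantity

$$
2+|\mathcal E|+2\gamma N+\sum_a\Big(\beta_a\log\frac1{p_a^{\min}}+2\,|\gamma\alpha_a-\beta_a|\Big)
$$

from above. Here $p_a^{\min}$ is the least nonzero entry of $p_a$. If $\alpha,\beta,\gamma$ are bounded, then $B=O(|\mathcal M|+|\mathcal E|)$.

**Hellinger Distance.** Let $h(m,m')=\|\sqrt m-\sqrt{m'}\|_2\le\sqrt2$. Marginalizing does not increase $h$, and extending two distributions by the same kernel preserves it. Put $\operatorname{dist}(\mu,\nu)=\max_Ch(\mu_C,\nu_C)$. Parts (a) and (b) of the next lemma are essentially due to RHD. All proofs are in the appendix.

**Lemma 1.**

(a) *Some tree distribution is optimal. If $\gamma>0$, every optimal distribution is a tree distribution. So is every element of the $0^+$-semantics.*

(b) *On tree distributions, $F(\mu)=\sum_Cf_C(\mu_C)$, where*

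$$
f_C(m)=\langle\ell_C,m\rangle+\sum_{\emptyset\ne S\subseteq C}w_{C,S}\sum_s m_S(s)\log m_S(s),\qquad \sum_C\Big(\|\ell_C\|_\infty+\sum_S|w_{C,S}|\Big)\le B.\tag{2}
$$

(c) *Tree distributions satisfy $\|\mu-\nu\|_1\le4n\operatorname{dist}(\mu,\nu)$.*

**Non-Convex Optimization on Graphs.** Marginal MAP is NP-hard at bounded treewidth (Park and Darwiche, 2004), but has a fully polynomial approximation scheme when domains are also bounded (de Campos, 2011). Liu and Ihler (2013) express it as a non-convex free energy. Discretization has also been used for the Bethe free energy (Weller and Jebara, 2013) and for polynomial optimization at bounded treewidth (Bienstock and Muñoz, 2018). These schemes approximate the optimal value, at a cost that grows at least polynomially in $1/\epsilon$. Exact continuous optimization is hard even for quadratic programs of treewidth two (Del Pia and Khajavirad, 2026). For PDGs, Richardson et al. (2026) study local procedures that reduce inconsistency.

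**Smoothed Analysis.** We follow Spielman and Teng (2004), with the high-probability notion of polynomial time used by Beier and Vöcking (2006). In discrete problems, noise opens a gap between the best solution and the second best. Here there is no such gap, and its role is played by quadratic growth. That generic tilts give quadratic growth is known qualitatively for semialgebraic problems (Drusvyatskiy, Ioffe, and Lewis, 2016). We need a quantitative form that remains valid for very small probabilities.

## 3 Inference as a Sequence of Dynamic Programs

We maintain a ball that contains all optimal tree distributions, and repeatedly halve its radius $r$. This resembles the scaling method of Hochbaum and Shanthikumar (1990) for convex problems.

The difficulty is that scores in a ball of radius $r$ about an optimum differ only by about $r^2$. A grid of polynomial size has spacing $r/\mathrm{poly}$. Rounding each cluster marginal to such a grid breaks the agreement between neighboring clusters, and changes $\sum_Cf_C$ by about $r/\mathrm{poly}$. For small $r$, this error overwhelms the differences we need to detect.

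We therefore move linear terms between neighboring clusters, leaving their sum unchanged, until each cluster's term has gradient of order $r$. The resulting gradients are advantage functions, as in the performance difference identity of Kakade and Langford (2002). We also work with square roots of probabilities, in which a slightly smoothed entropy has only logarithmically large curvature. Together these steps reduce the rounding error to $r^2/\mathrm{poly}$.

Say that a rational tree distribution $\rho$ and a radius $r\in(0,2]$ form a *valid pair* if $F(\rho)\le F^*+BDr^2$ and every optimal tree distribution $\mu$ has $\operatorname{dist}(\mu,\rho)\le r$. By (2), the scores of two tree distributions differ by at most $BD$. Hence $(\rho,2)$ is always valid.

**Proposition 2.** *Given a valid pair $(\rho,r)$ and $\eta\in(0,\frac18]$, we can compute a nonempty list $\mathcal L$ of rational tree distributions such that*

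(a) *every $\nu\in\mathcal L$ has $F(\nu)\le F^*+\eta r^2$, and*

(b) *for every optimal tree distribution $\mu$ and cluster $C$, some $\nu\in\mathcal L$ has $h(\mu_C,\nu_C)\le\eta r$.*

*The time is $\big(NBD\log(4/r)/\eta\big)^{O(D)}$ times a polynomial in the input length. The output kernels have $O(\log(NBD/\eta r))$ bits per entry.*

In what follows, *testing $x\le y$ with slack $y'$* means evaluating $x$ accurately enough to accept whenever $x\le y$ and reject whenever $x>y'$.

**Algorithm 1.** Start with $r=2$, $\eta=\frac18$, and the tree distribution $\rho$ with uniform kernels. While $r>\epsilon$:

1. Compute $\mathcal L$ by Proposition 2, and pick any $\nu\in\mathcal L$.
2. Test $\max_{\nu'\in\mathcal L}\operatorname{dist}(\nu,\nu')\le r/4$ with slack $3r/8$.
3. If the test accepts, replace $(\rho,r)$ by $(\nu,r/2)$. Otherwise, halve $\eta$.

Return $\rho$.

The running time depends on how far apart two nearly optimal distributions can be. Let $\kappa(\epsilon)\in[1,\infty]$ be the least $\kappa\ge1$ such that all tree distributions $\mu,\nu$ with $\operatorname{dist}(\mu,\nu)\ge\epsilon/4$ satisfy

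$$
\operatorname{dist}(\mu,\nu)^2\le\kappa\,\big(\max\{F(\mu),F(\nu)\}-F^*\big).
$$

**Theorem 3.** *Let $\epsilon\in(0,\frac12]$. If Algorithm 1 halts, then $\operatorname{dist}(\mu,\rho)\le\epsilon$ for every optimal tree distribution $\mu$. If $\kappa(\epsilon)<\infty$, it halts in time*

$$
|\mathcal M|^{O(1)}\big(NBD\,\kappa(\epsilon)\log(2/\epsilon)\big)^{O(D)}.
$$

The proof uses only the form (2), so the theorem holds for any signed combination of local entropies. It places no restriction on the number of local minima.

## 4 Smoothed Polynomial-Time Inference Under Bounded Treewidth

Now draw the coordinates of $\xi$ independently and uniformly from $[-\sigma,\sigma]$, where $0<\sigma\le1$. We consider two choices of $\mathcal E$.

* **Arc noise.** Here $\gamma>0$, and $\mathcal E$ consists of the scopes of the non-convex arcs. Put $Q=1+1/\gamma$.
* **Cluster noise.** Here $\gamma\ge0$, and $\mathcal E$ consists of the clusters. Put $Q=1$.

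Arc noise leaves a PDG with $\beta\ge\gamma\alpha$ unchanged.

**Proposition 4.** *Under either kind of noise, for $\epsilon,\delta\in(0,\frac12]$, with probability at least $1-\delta$,*

$$
\kappa(\epsilon)=O\!\left(\frac{B^2D^2Q}{\sigma\delta}\,\log\frac{BDQ}{\epsilon}\right).
$$

The idea is that the optimal probability of an event is monotone in the tilt on that event. Its logarithm, cut off at a small floor, is then a monotone function of logarithmic total variation. Such a function has a moderate Lipschitz constant at most points. Control of the logarithm is what gives growth in Hellinger distance. Combining this with Theorem 3 yields our main result.

**Theorem 5.** *Let $\mathcal M$ be any PDG as in Section 2, tilted by arc noise or cluster noise. Almost surely there is a unique optimal tree distribution $\mu^*$. For every $\delta\in(0,\frac12]$, the following holds with probability at least $1-\delta$. For all $\epsilon\in(0,\frac12]$, we can compute a tree distribution $\rho$ with $\|\rho-\mu^*\|_1\le\epsilon$ in time*

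$$
|\mathcal M|^{O(1)}\left(\frac{NBDQ\,\log(2/\epsilon)}{\sigma\delta}\right)^{O(D)},\qquad D=V^{T+1}.
$$

*If $\gamma>0$, then $\mu^*$ is the only optimal distribution. If $\gamma=0$, it is the only element of the $0^+$-semantics.*

Conditional queries follow. If $\|\rho-\mu^*\|_1\le\epsilon'$, then $|\rho(y\mid x)-\mu^*(y\mid x)|\le2\epsilon'/\rho(x)$. We halve $\epsilon'$ until this bound is at most $\epsilon$, which happens once $\epsilon'\le\epsilon\mu^*(x)/3$. Thus the cost is polynomial in $\log(1/\epsilon\mu^*(x))$, as it is for RHD's algorithm in the convex case.

## 5 Approximation, Hardness, and the Boundary of the Convex Case

Without noise, we can still approximate the inconsistency. Apply Proposition 2 once, with $r=2$ and $\eta=\epsilon/8$, and evaluate the score of any listed distribution.

**Corollary 6.** *For every $\gamma\ge0$ and $\epsilon\in(0,1]$, the inconsistency of any PDG can be computed to within $\epsilon$ in time $|\mathcal M|^{O(1)}(NBD/\epsilon)^{O(D)}$.*

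Inference without noise is harder. Some non-convex arcs are harmless, because a nearby convex arc compensates for them. For example, $H(X)-H(X,Y)$ is convex. We now determine exactly when this happens.

Fix a rational $\gamma>0$. A *pattern* is a finite set of arcs on nodes $1,\dots,k$, with weights but no cpds. Expanding $H(T_a\mid S_a)=H(E_a)-H(S_a)$ defines coefficients $c_S$ by

$$
\sum_a(\beta_a-\gamma\alpha_a)H(T_a\mid S_a)=\sum_{S\neq\emptyset}c_SH(S).
$$

Call the pattern *balanced* if $c(\mathcal U):=\sum_{S\in\mathcal U}c_S\ge0$ for every family $\mathcal U$ of nonempty sets of nodes that is closed under taking supersets. This is the sufficient condition for convexity of Kikuchi free energies found by Pakzad and Anantharam (2005) and Heskes (2006); see also Loh and Wibisono (2014).

For a finite set $\Gamma$ of patterns, a *$\Gamma$-PDG* is a PDG presented as a union of convex arcs and copies of patterns in $\Gamma$. Its cpds and finite domains are arbitrary.

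**Theorem 7 (Dichotomy).**

(a) *Suppose every pattern in $\Gamma$ is balanced. Then each $\Gamma$-PDG can be rewritten in polynomial time as a PDG with only convex arcs. The score changes by an additive constant, and the treewidth does not increase.*

(b) *Suppose some pattern in $\Gamma$ is not balanced. Then it is NP-hard to distinguish $\Gamma$-PDGs in which a given bit $Y_0$ equals $1$ almost surely in every optimal distribution from those in which it equals $0$ almost surely in every optimal distribution. This holds with treewidth, domain sizes, and weights bounded by constants.*

In case (a), RHD's algorithm applies, and so does Theorem 5 with no noise. Any single non-convex arc with $T_a\not\subseteq S_a$ falls under case (b). The next theorem shows that the exponent in Theorem 5 is also necessary.

**Theorem 8.** *Assume the randomized Exponential Time Hypothesis (ETH). There is $c>0$ such that the following holds for all fixed $V\ge2$ and $T\ge5$. For PDGs of width $T$ with $V$ values per variable, with $\gamma=1$ and arc noise, no algorithm estimates a single-variable marginal to within $\frac13$, with probability $\frac23$, in time $\mathrm{poly}(|\mathcal M|,B)\cdot\sigma^{-cV^{T-5}}$.*

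**The $0^+$-Semantics.** Noise matters in the limit $\gamma\to0$ as well, although that problem is convex. The *Sum of Square Roots* problem asks whether $\sum_i\sqrt{a_i}\ge t$, for positive integers given in binary. It lies in the counting hierarchy (Allender et al., 2009; see also Meiburg, 2026), and whether it lies in P is a long-standing open question.

**Proposition 9.** *Sum of Square Roots reduces in polynomial time to estimating an unconditional marginal of the $0^+$-semantics to within $\frac13$. This holds for PDGs of treewidth at most two with $V=3$, $\alpha=\beta=1$, and dyadic cpds.*

RHD's Theorem 10 asserts a polynomial bound for $\gamma=0^+$ as well as for small positive $\gamma$. As stated, it would therefore put Sum of Square Roots in P. The gap lies in their analysis of the program that minimizes $\mathit{OInc}$, which passes from a small objective gap to a small distance by appealing to strong convexity. In our example, $\mathit{OInc}$ is linear along a segment whose endpoints give opposite answers to the query. This is the distinction between weak and strong approximation studied by Etessami and Yannakakis (2010). The objection does not apply when $\gamma>0$.

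RHD also conjecture that a PDG with $N$ variables and $k$-bit cpds has no nonzero marginal below the Bayesian-network bound $2^{-Nk}$. This fails too.

**Proposition 10.** *For each $k\ge1$, there is a PDG with two variables, $\alpha=\beta=1$, and $(k+2)$-bit cpds whose $0^+$-semantics has a marginal probability in $(0,3^{-2^k}]$.*

## 6 Discussion and Conclusion

At bounded treewidth, convexity marks the boundary of worst-case tractability for classes of PDGs defined by local patterns. Beyond that boundary, inverse-polynomial noise restores high-precision inference.

These results have limits. Theorem 5 answers queries about the perturbed PDG, and the answers may differ from those of the original. By Theorem 7, some such concession is unavoidable unless P = NP. Our bounds are polynomial in the magnitude of the weights, so they exclude hard constraints ($\beta_a=\infty$). The exponent $O(V^{T+1})$ makes the algorithm impractical except for very small clusters, and we have not implemented it. Theorem 8 forces this exponent on $1/\sigma$, but we do not know whether it is needed on $N$ when $\sigma$ is constant.

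## A Proofs

### A.1 Tree Distributions

**Proof of Lemma 1.** (a) Given $\mu$, let $\bar\mu$ be the tree distribution with kernels $\mu(C\mid P_C)$, chosen arbitrarily where undefined. By induction from the root, $\bar\mu$ and $\mu$ have the same cluster marginals. Hence

$$
H(\bar\mu)=\sum_CH_\mu(C\mid P_C)=-\mathbb E_\mu\log\bar\mu=H(\mu)+\mathrm{KL}(\mu\|\bar\mu).
$$

All other terms of $F$ and $\mathit{SInc}$ depend only on cluster marginals. So passing to $\bar\mu$ lowers $F$ by $\gamma\,\mathrm{KL}(\mu\|\bar\mu)$ and lowers $\mathit{SInc}$ by $\mathrm{KL}(\mu\|\bar\mu)$.

(b) Substitute $H(\mu)=\sum_C\big(H(\mu_C)-H(\mu_{P_C})\big)$ in (1). Assign each arc and each member of $\mathcal E$ to a cluster containing it.

(c) Replace the kernels $K'_C$ of $\nu$ by the kernels $K_C$ of $\mu$ one at a time, parents first. The step at $C$ moves the joint distribution in $\ell_1$ by

$$
\|\mu_{P_C}K_C-\mu_{P_C}K'_C\|_1\le\|\mu_C-\nu_C\|_1+\|\nu_{P_C}-\mu_{P_C}\|_1 .
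$$

By Cauchy–Schwarz, $\|m-m'\|_1\le2h(m,m')$. So each step contributes at most $4\operatorname{dist}(\mu,\nu)$. ∎

### A.2 Correctness and Efficiency of the Algorithm

**Proof of Proposition 2.** Let $K_C$ be the kernels of $\rho$.

*Step 1: Smoothing.* Put

$$
\tau=\Big(\frac{\eta r^2}{16BD}\Big)^2,\qquad L=B\log\frac1\tau,\qquad\psi(x)=(x+\tau)\log(x+\tau)-\tau\log\tau .
$$

Then $\log(1/\tau)\ge2$, so $L\ge2B$. For $x\in[0,1]$, the inequality $\log(1+y)\le\sqrt y$ gives

$$
0\le\psi(x)-x\log x=x\log(1+\tau/x)+\tau\log(1+x/\tau)\le2\sqrt\tau .
$$

Define $\tilde f_C$ by replacing $x\log x$ with $\psi(x)$ in (2), and let $\tilde F(\mu)=\sum_C\tilde f_C(\mu_C)$. On tree distributions,

$$
|\tilde F-F|\le2BD\sqrt\tau=\eta r^2/8.\tag{3}
$$

On $[0,1]$ we have $|\psi'|\le\log(1/\tau)$, and so $\sum_C\|\nabla\tilde f_C(\rho_C)\|_\infty\le L$. Also, $\log z\le z-1$ gives

$$
0\le\psi(y)-\psi(x)-\psi'(x)(y-x)\le\frac{(y-x)^2}{x+\tau}.\tag{4}
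$$

*Step 2: Reparameterization.* Working up from the leaves, define

$$
\lambda_C(s)=\sum_cK_C(c\mid s)\Big[\partial_c\tilde f_C(\rho_C)+\sum_{C'\text{ child of }C}\lambda_{C'}(c|_{P_{C'}})\Big].
$$

By induction, $\|\lambda_C\|_\infty$ is at most the sum of $\|\nabla\tilde f_{C'}(\rho_{C'})\|_\infty$ over the subtree at $C$. So $\lambda_C$, the bracket, and the sum over children are each bounded by $L$. Put

$$
g_C(m)=\tilde f_C(m)+\sum_cm(c)\Big[\sum_{C'\text{ child of }C}\lambda_{C'}(c|_{P_{C'}})-\lambda_C(c|_{P_C})\Big],\qquad A_C=\nabla g_C(\rho_C).
$$

Let $\lambda_0$ be the single value of $\lambda$ at the root. The added terms telescope, so every tree distribution satisfies

$$
\tilde F(\mu)=\lambda_0+\sum_Cg_C(\mu_C).\tag{5}
$$

Moreover,

$$
\|A_C\|_\infty\le2L,\qquad\sum_cK_C(c\mid s)A_C(c)=0\quad\text{for every }s.\tag{6}
$$

*Step 3: Each cluster is nearly stationary.* Fix $C$, and let $v=\mathbb E_\rho A_C^2$ and $t=1/(2L)$. By (6), $K_C\cdot(1-tA_C)$ is a kernel. Substituting it for $K_C$ gives the tree distribution $\rho'=\rho\cdot(1-tA_C)$.

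We expand (5) about $\rho$. For $C'\ne C$, the distributions $\rho$ and $\rho'$ share the kernel $K_{C'}$, so $\langle A_{C'},\rho'_{C'}-\rho_{C'}\rangle=0$ by (6). For $C$ itself this inner product is $-tv$. By (4), the remainder from the entropy term indexed by $(C',S)$ is at most $|w_{C',S}|\,\chi^2(\rho'_S\|\rho_S)$. By data processing, $\chi^2(\rho'_S\|\rho_S)\le\chi^2(\rho'\|\rho)=t^2v$. Therefore

$$
\tilde F(\rho')-\tilde F(\rho)\le-tv+Bt^2v\le-tv/2 .
$$

Validity and (3) give $\tilde F(\rho)-\tilde F(\rho')\le2BDr^2$. Hence

$$
v\le8LBDr^2\le4L^2Dr^2 .
$$

*Step 4: A Lipschitz bound proportional to $r$.* Consider $u\mapsto g_C(u^2)$ on the unit ball, with the square taken coordinatewise. Its gradient at $\sqrt{\rho_C}$ has norm $2\sqrt v\le4L\sqrt D\,r$.

Its Hessian has norm at most $8L$. Indeed, the linear part of $g_C$ contributes at most $2\|\ell_C\|_\infty+4L$. An entropy term is $w_{C,S}\sum_s\psi(\|u_s\|^2)$, where the blocks $u_s$ partition the coordinates. Its Hessian is $w_{C,S}$ times a block diagonal matrix with blocks $2\psi'I+4\psi''u_su_s^{\mathsf T}$. Since $\psi''(x)=1/(x+\tau)$, each block has norm at most $2\log(1/\tau)+4\le4\log(1/\tau)$. Summing and using (2) gives the bound $8L$.

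So the gradient has norm at most $20LDr$ on the convex set of points of the unit ball within $2r$ of $\sqrt{\rho_C}$. For distributions $m,m'$ within Hellinger distance $2r$ of $\rho_C$, it follows that

$$
|g_C(m)-g_C(m')|\le20LDr\cdot h(m,m').\tag{7}
$$

*Step 5: Nets.* Choose a power of two $\zeta$ between $\frac14$ and $1$ times $\eta r/(1000n^2LD)$. We build a set $Z_C$ of rational distributions on $\Omega_C$, all within $r+2\zeta$ of $\rho_C$, such that every $m$ within $r$ of $\rho_C$ is within $\zeta$ of a member of $Z_C$.

Rounding $\sqrt m$ down to the lattice of spacing $\zeta/(2D)$ gives a vector $u$ with $\|u-\sqrt m\|\le\zeta/2$. The rational distribution $z=u^2/\|u\|^2$ then has $h(z,m)\le\zeta$. It thus suffices to list the nonzero nonnegative lattice points in a cube of side $O(r)$ about $\sqrt{\rho_C}$, form $z$ from each, and test $h(z,\rho_C)\le r+\zeta$ with slack $r+2\zeta$. We obtain

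$$
|Z_C|\le O(Dr/\zeta)^D=O(n^2LD^2/\eta)^D .
$$

For each cluster $C$ with parent $C'$ and each pair in $Z_C\times Z_{C'}$, test whether the two marginals on $P_C$ are within $2\zeta$, with slack $3\zeta$. Call $z=(z_C)_C$ *admissible* if all its parent–child pairs are accepted. Let $G(z)$ be $\lambda_0+\sum_Cg_C(z_C)$, with each summand replaced by a fixed rational approximation of error at most $\eta r^2/(20(n+1))$.

We compare $G$ with $F$ in both directions.

* **Rounding.** An optimal tree distribution $\mu$ has a choice $z$ with $h(z_C,\mu_C)\le\zeta$ for all $C$. This $z$ is admissible by the triangle inequality.
* **Repair.** Given an admissible $z$, let $\nu^z$ be the tree distribution with kernels $z_C(C\mid P_C)$, taken uniform where undefined. At the root, $\nu^z_C=z_C$. Elsewhere, $\nu^z_C$ and $z_C$ share a kernel, so their distance equals that of their marginals on $P_C$. This is at most $h(\nu^z_{C'},z_{C'})+3\zeta$, where $C'$ is the parent. Hence $h(\nu^z_C,z_C)\le3n\zeta$ for all $C$.

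All these cluster distributions lie within $2r$ of $\rho_C$. In either direction, (3), (5), and (7) bound the total error by

$$
\eta r^2/8+60n^2LDr\zeta+\eta r^2/20\le\eta r^2/4 .
$$

Thus $|G(z)-F^*|\le\eta r^2/4$ when $z$ is a rounding of an optimum, and $|G(z)-F(\nu^z)|\le\eta r^2/4$ for every admissible $z$. In particular, the minimum $G^*$ over admissible choices is within $\eta r^2/4$ of $F^*$.

*Step 6: The list.* For each $C$ and each $z_C\in Z_C$, min-sum dynamic programming on the tree finds an admissible extension $z$ of least cost, if there is one. Put $\nu^z$ in $\mathcal L$ whenever $G(z)\le G^*+\eta r^2/2$.

Each listed distribution has $F(\nu^z)\le G^*+\frac34\eta r^2\le F^*+\eta r^2$, which proves (a). A rounding $z$ of an optimal $\mu$ has $G(z)\le G^*+\eta r^2/2$. So for each $C$, the list contains some $\nu^{z'}$ with $z'_C=z_C$. Then $h(\mu_C,\nu^{z'}_C)\le(3n+1)\zeta\le\eta r$, which proves (b).

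The number of operations is polynomial in $n$, $D$, and $\max_C|Z_C|$. Logarithms and square roots are needed only to polynomially many bits. Each output kernel entry is a ratio of integers with $O(\log(D/\zeta))$ bits. Since $L=O(B\log(BD/\eta r))$, the stated bounds follow. ∎

**Proof of Theorem 3.** We show that $(\rho,r)$ stays valid. Suppose the test accepts. By Proposition 2(b), every optimal tree distribution $\mu$ has $h(\mu_C,\nu_C)\le\eta r+3r/8\le r/2$ for all $C$. By Proposition 2(a), $F(\nu)-F^*\le r^2/8\le BD(r/2)^2$. So $(\nu,r/2)$ is valid, and correctness follows.

Suppose the test rejects. Then two listed distributions are more than $r/4>\epsilon/4$ apart, and both have score at most $F^*+\eta r^2$. Hence $r^2/16<\kappa(\epsilon)\,\eta r^2$. It follows that $\eta\ge1/(32\kappa(\epsilon))$ throughout, and that there are $O(\log(2\kappa(\epsilon)/\epsilon))$ rounds. Proposition 2 bounds both the cost of each round and the bit length of $\rho$. ∎

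**Proof of Proposition 4.** Put

$$
W=2BDQ,\qquad\theta=\frac{\epsilon^2}{128W},\qquad\Lambda=\log(1+1/\theta),\qquad R=\frac{5BD\Lambda}{\sigma\delta}\ge1 .
$$

*Step 1: A good event.* Fix a coordinate $i=(E,e)$ of $\xi$, and fix all the others. Let $\Psi(t)$ be the value of $-\min F_\xi$ when $\xi_i=t\in\mathbb R$. This is a maximum of affine functions whose slopes $\mu(E{=}e)$ lie in $[0,1]$. So $\Psi$ is convex, and its right derivative $q$ is nondecreasing with values in $[0,1]$. The function $\varphi=\log(q+\theta)$ is nondecreasing, with total increase at most $\Lambda$.

Call $t$ *good* if $|\varphi(t')-\varphi(t)|\le R|t'-t|$ for all $t'$. By right-continuity it suffices to check rational $t'$, so this is a measurable condition on $\xi$. Every bad point is an endpoint of a closed interval $I$ over which $\varphi$ increases by more than $R|I|$. Any disjoint family of such intervals has total length at most $\Lambda/R$. By the Vitali covering lemma, the bad points therefore have measure at most $5\Lambda/R$.

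There are at most $BD$ coordinates. By a union bound, they are all good with probability at least $1-\delta$. Assume this from now on.

*Step 2: Growth on the tilted sets.* Fix an optimal tree distribution $\mu^*$. Let $\mu$ be any distribution, and put $\Delta=F(\mu)-F^*$. For a coordinate $i=(E,e)$, write $a=\mu(E{=}e)$ and $b=\mu^*(E{=}e)$.

Since $q$ is continuous at $\xi_i$, the function $\Psi$ is differentiable there. Its supporting line given by $\mu^*$ has slope $b$, so $q(\xi_i)=b$. For $|x|\le1/R$, goodness gives

$$
|q(\xi_i+x)-b|\le(b+\theta)(e^{R|x|}-1)\le2R(b+\theta)|x| .
$$

Integrating gives $\Psi(\xi_i+x)\le\Psi(\xi_i)+bx+R(b+\theta)x^2$. Using $\mu$ as a candidate gives $\Psi(\xi_i+x)\ge\Psi(\xi_i)-\Delta+ax$. With $x=(a-b)/(2R(a+b+\theta))$, these two inequalities yield

$$
\Delta\ge\frac{(a-b)^2}{4R(a+b+\theta)} .
$$

If $a+b\ge\theta$, then $(\sqrt a-\sqrt b)^2\le(a-b)^2/(a+b)\le8R\Delta$. Otherwise $(\sqrt a-\sqrt b)^2\le\theta$. Summing over $e$,

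$$
h(\mu_E,\mu^*_E)^2\le D(8R\Delta+\theta)\qquad\text{for all }E\in\mathcal E.\tag{8}
$$

*Step 3: Growth on all clusters.* We claim that

$$
\operatorname{dist}(\mu,\mu^*)^2\le W(9R\Delta+\theta).\tag{9}
$$

For cluster noise, this follows from (8). For arc noise, let $\bar\mu=(\mu+\mu^*)/2$ and

$$
J_S=2H(\bar\mu_S)-H(\mu_S)-H(\mu^*_S)=\mathrm{KL}(\mu_S\|\bar\mu_S)+\mathrm{KL}(\mu^*_S\|\bar\mu_S).
$$

By data processing, $J_S$ is nonnegative and monotone in $S$. For $|x|\le1$,

$$
x^2\le(1+x)\log(1+x)+(1-x)\log(1-x)\le2x^2 .
$$

Apply this to each pair of probabilities $a,b$ with $x=(a-b)/(a+b)$. Since $a+b\le(\sqrt a+\sqrt b)^2\le2(a+b)$, we get

$$
\tfrac12h(\mu_S,\mu_S^*)^2\le J_S\le2h(\mu_S,\mu_S^*)^2 .
$$

Now $F(\bar\mu)\ge F^*$, so (1) gives

$$
\Delta\ge F(\mu)+F(\mu^*)-2F(\bar\mu)=\gamma J_{\mathcal X}-\sum_a(\gamma\alpha_a-\beta_a)(J_{E_a}-J_{S_a}).
$$

Convex arcs contribute nonnegatively to the right side. The coefficients $\gamma\alpha_a-\beta_a$ of the other arcs sum to at most $B/2$, and their scopes satisfy (8). Hence $\gamma J_{\mathcal X}\le\Delta+BD(8R\Delta+\theta)$. Since $\operatorname{dist}(\mu,\mu^*)^2\le2J_{\mathcal X}$, this proves (9).

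*Step 4: Conclusion.* Let $\mu,\nu$ be tree distributions at distance at least $\epsilon/4$, and put $\Delta=\max\{F(\mu),F(\nu)\}-F^*$. By (9) and the triangle inequality,

$$
\operatorname{dist}(\mu,\nu)^2\le36WR\Delta+\epsilon^2/32\le36WR\Delta+\tfrac12\operatorname{dist}(\mu,\nu)^2 .
$$

Therefore $\kappa(\epsilon)\le72WR$. ∎

**Proof of Theorem 5.** For each $j\ge1$, apply Proposition 4 with accuracy $2^{-j}$ and failure probability $\delta/(2j^2)$. With probability at least $1-\delta$, all these bounds hold at once. Any two optimal tree distributions are then within $2^{-j}$ for every $j$, so they coincide by Lemma 1(c). As $\delta$ is arbitrary, uniqueness holds almost surely.

Given $\epsilon$, run Algorithm 1 with the largest accuracy $2^{-j}\le\epsilon/(4n)$. Theorem 3 and Lemma 1(c) give the error and time bounds. The last two claims follow from Lemma 1(a). ∎

### A.3 Hardness Results and the Dichotomy

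We first embed marginal MAP in a PDG. The idea of cancelling the entropy of the maximized variables is that of Liu and Ihler (2013).

**Lemma 11.** *Let $\gamma>0$, and let the variables be bits $Y=(Y_0,\dots,Y_m)$ together with other variables $Z$. Let $\phi(y,z)\ge0$ have $\Phi(y):=\sum_z\phi(y,z)>0$ for all $y$. Let $\mu^y$ be the distribution with $Y=y$ and $Z\sim\phi(y,\cdot)/\Phi(y)$. Suppose that, up to a constant,*

$$
F(\mu)=-\gamma\,\mathbb E_\mu\log\phi-\gamma H(\mu)+\sum_i\pi_i(\mu).
$$

*Suppose also that $\pi_i(\mu^y)=0$ for all $y$, and that for some $\gamma'>\gamma$, we have $\pi_i(\mu)\ge\gamma'H_\mu(Y_i)$ whenever $\mu$ is supported where $\phi>0$. Then the optimal distributions are exactly the $\mu^y$ for which $y$ maximizes $\Phi$.*

*Proof.* The displayed score equals

$$
-\gamma\,\mathbb E_\mu\log\Phi(Y)+\gamma\,\mathbb E_{y\sim\mu}\mathrm{KL}\big(\mu(Z\mid y)\,\|\,\mu^y(Z)\big)+\Big(\sum_i\pi_i(\mu)-\gamma H_\mu(Y)\Big).
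$$

The last term is at least $(\gamma'-\gamma)\sum_iH_\mu(Y_i)$. So the score is at least $-\gamma\log\max\Phi$, with equality exactly at the stated distributions. ∎

**A Family of Hard Factors.** Let $u_1,\dots,u_m,t\in\mathbb N^d$, where $d=V^q$. We encode the question of whether $\sum_iy_iu_i=t$ for some $y\in\{0,1\}^m$. Put $s=1+\max_j\sum_iu_{ij}$ and $\Phi_0=\sum_j(s+t_j)^2$. Define positive functions of $(y_0,y_i)$ by

$$
\begin{aligned}
b_{ij}(1,y_i)&=\frac sm+u_{ij}y_i,& b'_{ij}(1,y_i)&=\frac{s+2t_j-\sum_{i'}u_{i'j}}m+u_{ij}(1-y_i),\\
b_{ij}(0,y_i)&=\frac{\Phi_0-\frac12}{dm},& b'_{ij}(0,y_i)&=\frac1m .
\end{aligned}
$$

The variables $Z$ are an index $I\in\{1,\dots,d\}$, stored in $q$ variables, and bits $U_0,\dots,U_m$ and $U'_0,\dots,U'_m$. Unary factors force $U_0=0$ and $U_m=1$. For each $i\ge1$, a factor on $(I,Y_0,Y_i,U_{i-1},U_i)$ takes the value

* $1$, if $U_{i-1}=U_i$;
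* $b_{iI}(Y_0,Y_i)$, if $(U_{i-1},U_i)=(0,1)$;
* $0$, otherwise.

The bits $U'$ receive the same factors, with $b'$ in place of $b$. Each chain switches from $0$ to $1$ exactly once, so $\Phi=\sum_j(\sum_ib_{ij})(\sum_ib'_{ij})$. That is,

$$
\Phi(1,y)=\Phi_0-\Big\|\sum_iy_iu_i-t\Big\|_2^2,\qquad\Phi(0,y)=\Phi_0-\tfrac12.\tag{10}
$$

If the instance is solvable, every maximizer has $y_0=1$. Otherwise, every maximizer has $y_0=0$. The clusters $\{I,Y_0,Y_i,U_{i-1},U_i,U'_{i-1},U'_i\}$ form a path decomposition of width $q+5$.

**Proof of Theorem 7.** (a) This is the allocation argument from the work on Kikuchi free energies cited above. Give each set $S$ with $c_S<0$ a demand of $-c_S$. It may be met by supersets $S'$ with $c_{S'}>0$, each of which has supply $c_{S'}$.

For any family of sets with demands, balance applied to its upward closure shows that the available supply covers the total demand. By the max-flow min-cut theorem, all demands can be met by a rational flow. Sending unused supply to the empty set, we obtain

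$$
\sum_Sc_SH(S)=\sum_{S\subsetneq S',\ c_{S'}>0}x_{S,S'}\,\big(H(S')-H(S)\big),\qquad x_{S,S'}\ge0 .
$$

In each copy of the pattern, keep every arc with its cpd and $\beta_a$, but reset $\alpha_a$ to $\beta_a/\gamma$. This preserves the linear terms of (1) and removes the copy's conditional entropies. Restore them, up to a constant, by adding arcs $S\to S'\setminus S$ with uniform cpds, $\alpha=0$, and $\beta=x_{S,S'}$. All arcs are now convex. Each new scope $S'$ has $c_{S'}\ne0$, so it lies within an old scope.

(b) Take a pattern on $k$ nodes and an upward closed family $\mathcal U$ with $c(\mathcal U)<0$. We use it to penalize the entropy of a bit $Y$, by sharing $Y$ among the nodes with the scheme of Benaloh and Leichter (1988).

For each minimal set $A\in\mathcal U$, give each node of $A$ one bit, so that these bits sum to $Y$ modulo $2$. All but one of the bits for each $A$ are free. Collect the free bits in a single variable $R$. Let $X_j$ be the tuple of bits held by node $j$, a constant if there are none. Each $X_S$ is then a linear function of $(Y,R)$ over $\mathbb F_2$.

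For fixed $Y$ and uniform $R$, the variable $X_S$ is uniform on a coset of a subspace that does not depend on $Y$. Let $h_S$ be the logarithm of the size of that subspace. If $S\in\mathcal U$, then $X_S$ determines $Y$. If $S\notin\mathcal U$, the cosets for $Y=0$ and $Y=1$ coincide: each minimal set has a node outside $S$, and flipping one such bit per minimal set flips $Y$ without changing $X_S$.

Now let $(Y,R)$ have any distribution $\mu$, and put $\Delta=\mathbb E_y\mathrm{KL}(\mu(R\mid y)\,\|\,\text{uniform})$. Data processing gives $h_S-\Delta\le H(X_S\mid Y)\le h_S$. For $S\in\mathcal U$ we have $H(X_S)=H(Y)+H(X_S\mid Y)$. For $S\notin\mathcal U$ we have $H(X_S\mid Y)\le H(X_S)\le h_S$. In both cases,

$$
H(X_S)=h_S+\mathbf 1[S\in\mathcal U]\,H(Y)-e_S,\qquad0\le e_S\le\Delta.\tag{11}
$$

Choose an integer $\omega$ with $\omega|c(\mathcal U)|>\gamma$. The gadget for $Y$ consists of

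* a $0/1$ factor on $(Y,R,X_1,\dots,X_k)$ that enforces the definition of the $X_j$;
* $\omega$ copies of the pattern on $X_1,\dots,X_k$, with uniform cpds;
* a convex arc $Y\to R$ with uniform cpd, $\alpha=0$, and $\beta=\omega\|c\|_1$.

Up to a constant, the last two items add

$$
\pi(\mu)=\omega\|c\|_1\Delta-\omega\sum_Sc_S\big(H(X_S)-h_S\big)
$$

to the score. By (11), $\pi(\mu)\ge\omega|c(\mathcal U)|\,H(Y)$, and $\pi(\mu)=0$ when $Y$ is deterministic and $R$ is uniform.

Take the hard factors with $q=0$, which encode Subset Sum, and attach a fresh gadget to each $Y_i$. The new factors multiply $\Phi$ by a constant and leave each $R$ uniform under $\mu^y$. By Lemma 11 and (10), every optimum has $Y_0=1$ if the instance is solvable, and $Y_0=0$ otherwise. The width is at most $\max\{5,k+1\}$. The domain sizes and weights depend only on the pattern and $\gamma$. ∎

**Proof of Theorem 8.** Consider systems of $l$ equations of the form $y_i+y_{i'}+y_{i''}=1$ in $m\le3l$ Boolean variables. The standard reduction from 3-SAT to this problem has linear size (Schaefer, 1978). By the sparsification lemma (Impagliazzo, Paturi, and Zane, 2001), randomized ETH therefore gives $c_0>0$ such that no randomized algorithm solves it in time $O(2^{c_0l})$.

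Put $q=T-5$ and $d=V^q$. Split the equations into $d$ groups of at most $\lceil l/d\rceil$, and treat the equations of each group as the digits of one equation in base $4$. No carries occur. This gives an equivalent instance $\sum_iy_iu_i=t$ in $\mathbb N^d$ with $\Phi_0\le4d\cdot16^{\lceil l/d\rceil}$.

Take the hard factors with $\gamma=1$. Add arcs $\emptyset\to Y_i$ with uniform cpds, $\alpha=3$, and $\beta=1$, so that $\pi_i=2H(Y_i)$. The width is at most $T$, and both $|\mathcal M|$ and $B$ are polynomial in $l$.

The added arcs are the only non-convex ones. Arc noise thus adds unary factors that change each $\log\Phi(y)$ by at most $(m+1)\sigma$. By (10), the best values of $\log\Phi$ with $y_0=0$ and with $y_0=1$ differ by at least $1/(2\Phi_0)$. Set $\sigma=1/(8(m+1)\Phi_0)$. Then by Lemma 11, the marginal of $Y_0$ decides the instance for every outcome of the noise.

For fixed $V$ and $T$, we have $\sigma^{-cd}\le\mathrm{poly}(l)\,2^{4cl}$. So an algorithm as in the theorem, with $c=c_0/5$, would contradict the choice of $c_0$. ∎

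**Proof of Proposition 9.** Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So $\sum_{i=1}^m\sqrt{a_i}=t$ is possible only if every $a_i$ is a perfect square, a case we decide directly. Assume the two sides differ.

Put $a^1=(a_1,\dots,a_m)$ and $a^0=(t^2,0,\dots,0)$. Choose the least $k$ such that $2^{k-1}\ge4^ma_i^y$ for all $i$ and $y$. The variables are a bit $Y$ and $X_1,\dots,X_m\in\{\mathsf{run},\mathsf{hit},\mathsf{miss}\}$, with the convention $X_0=\mathsf{run}$.

For each $i$ there are two arcs $(Y,X_{i-1})\to X_i$, with cpds $p_i$ and $q_i$. In both, $\mathsf{hit}$ and $\mathsf{miss}$ are absorbing. From $\mathsf{run}$, given $Y=y$:

* $q_i$ moves to $\mathsf{run}$ or $\mathsf{hit}$ with probability $\frac12$ each.
* $p_i$ moves to $\mathsf{hit}$ with probability $4^{i-1}a_i^y/2^k$. It moves to $\mathsf{run}$ with probability $\frac12$ if $i<m$, and $0$ if $i=m$. Otherwise it moves to $\mathsf{miss}$.

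Let $P_y$ and $Q_y$ be the two resulting Markov chains. A trajectory possible under both must first reach $\mathsf{hit}$ at some time $i$, and then $P_yQ_y=a_i^y2^{-k-1}$. Hence

$$
Z_y:=\sum_x\sqrt{P_y(x)Q_y(x)}=2^{-(k+1)/2}\sum_i\sqrt{a_i^y}.
$$

Given $\mu$, let $\nu_y$ be the Markov chain with the same marginals on consecutive pairs as $\mu(\cdot\mid y)$. By the chain rule,

$$
\begin{aligned}
\mathit{OInc}(\mu)&=\sum_y\mu(y)\big[\mathrm{KL}(\nu_y\|P_y)+\mathrm{KL}(\nu_y\|Q_y)\big]\\
&=\sum_y\mu(y)\Big[2\,\mathrm{KL}\big(\nu_y\,\big\|\,\sqrt{P_yQ_y}/Z_y\big)-2\log Z_y\Big].
\end{aligned}
$$

The distribution $\sqrt{P_yQ_y}/Z_y$ is itself a Markov chain, so the last divergence can be made zero. Every minimizer of $\mathit{OInc}$ therefore puts all its mass on the value of $Y$ with the larger $Z_y$. In the $0^+$-semantics, $\Pr(Y{=}1)$ is $1$ if $\sum_i\sqrt{a_i}>t$, and $0$ otherwise. ∎

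**Proof of Proposition 10.** Let $X\in\{0,1,2\}$ and let $Y$ be a bit. An arc $X\to Y$ gives $Y{=}1$ the probabilities $0$, $2^{-k}$, and $1$ for $X=0,1,2$. An arc $\emptyset\to Y$ gives it probability $2^{-k-2}$. Write $m_x=\mu(X{=}x)$.

We have $\mathit{OInc}(\mu)=0$ exactly when $\mu$ obeys the first cpd and $m_1+2^km_2=\frac14$. On this set, $\mathit{SInc}=H(Y)-H(X)$ and $H(Y)$ is constant. So the $0^+$-semantics maximizes $H(X)$ subject to that linear equation.

The equation has strictly positive solutions. The maximizer is therefore positive, and by Lagrange multipliers $m_2/m_0=(m_1/m_0)^{2^k}$. The equation also gives $m_1+m_2\le\frac14$, so $m_1/m_0\le\frac13$. Hence $0<m_2\le3^{-2^k}$. ∎
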